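\documentclass{article}
\usepackage{a4wide,latexsym,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newenvironment{proof}[1][]{\par\noindent{\em Proof#1.}\ }{\hfill$\Box$\par\bigskip}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{rem}[thm]{\sc Remark}

\title{Intervals of asymptotic Maslov indices\\ for Hamiltonian systems on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{abstract}
We prove that a time-periodic Hamiltonian system on a closed symplectically aspherical manifold either has infinitely many orbits of some integer period, or has periodic orbits whose asymptotic Maslov indices are dense in intervals of positive length. This strengthens the Conley conjecture. The main step shows that an orbit with non-trivial local Floer homology, isolated action and non-zero index is never alone: its index is an end-point of an interval of explicit length, every point of which is approximated by indices of $k$-periodic orbits at the rate $1/k$. No twist, convexity or growth of homology is assumed. When all periodic orbits are non-degenerate, the closure of the set of their indices is the closure of its interior.
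\end{abstract}

\section*{Introduction}

The linearized flow along an orbit of a Hamiltonian system is a path of symplectic maps, and the Maslov index counts its turns. The count per unit time is the {\em asymptotic Maslov index}. For a periodic orbit it is the mean Conley--Zehnder index divided by the period. Ruelle \cite{rue85} defined it for invariant measures and proved that it depends continuously on the measure; see also \cite{cgip03}. It is a rotation number which makes sense in every dimension, so one may ask, in the spirit of the Poincar\'e--Birkhoff theorem, which values it is forced to take.

Abbondandolo and Figalli \cite{af08} considered this question on the cotangent bundle of a compact manifold with finite fundamental group. For a large class of superlinear Hamiltonians they showed that the indices of periodic orbits are dense in $[0,+\infty)$. For electro-magnetic systems they realized each number in this half-line by a periodic orbit or by a limit of periodic orbits. Their argument rests on the fact that Floer homology, which there is the homology of the free loop space, does not vanish in arbitrarily high degrees. The index interval of Ekeland and Hofer \cite{eh87} for convex energy surfaces also comes from homology classes of unbounded degree.

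On a closed symplectically aspherical manifold $M$ of dimension $2n$, such as a torus, there are no such classes. The Floer homology of every iterate lives in the degrees between $-n$ and $n$, and the $k$-periodic orbits which it detects have asymptotic index $O(1/k)$. There are nevertheless always infinitely many periodic orbits. This is the Conley conjecture, proved by Salamon and Zehnder \cite{sz92} under a non-degeneracy assumption, by Franks and Handel \cite{fh03} and Le Calvez \cite{lec06} for surfaces, by Hingston \cite{hin09} for tori, and by Ginzburg \cite{gin10} in general. The Floer theoretic proofs produce a sequence of orbits whose asymptotic indices tend to zero. As far as we know, it was not known whether the closure $\Sigma(H)$ of the set of all these indices can be countable. In dimension two, the existence of orbits of non-zero index is studied in \cite{bb13}. For the set of mean actions, which is a different invariant, see \cite{acps26}.

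We show that $\Sigma(H)$ contains intervals. Our main result, Theorem \ref{main}, concerns a single 1-periodic orbit $x$ which has non-trivial local Floer homology, isolated action, and asymptotic index $r_0\neq0$. For instance, $x$ can be any orbit of non-zero index, elliptic or hyperbolic, of a non-degenerate Hamiltonian. Then $r_0$ is an end-point of an interval such that, for every $r$ in it, there are orbits of arbitrarily large period $k$ whose index is within $B/k$ of $r$. The length of the interval and the constant $B$ are explicit. If $H$ has finitely many orbits of each integer period, we deduce:
\begin{enumerate}
\item $\Sigma(H)$ contains intervals of positive length on both sides of $0$ and arbitrarily close to it.
\item If all periodic orbits are non-degenerate, $\Sigma(H)$ is the closure of its interior.
\item If $M$ carries a Lagrangian distribution, so that invariant measures have an index, every number in these intervals is the index of a periodic orbit, or of an invariant measure which is a limit of periodic orbits with diverging minimal periods.
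\end{enumerate}
Statement (i) implies the Conley conjecture, although in the most degenerate case we use Ginzburg's theorem on symplectically degenerate maxima. Statement (iii) is the analogue for closed manifolds of the main theorem of \cite{af08}.

The proof looks at all the periods at once. We suspend $H$ to an autonomous Hamiltonian on $M\times\T^2$ with displaceable support, and we plot its orbits in the plane (period, index). If two rays close to the ray of $x$ stay away from all orbits, the orbits between them form a complex with a circle action. We take coefficients in $\F_p$, for a large prime $p$. Displaceability implies that the Gysin operator $U$ of this complex is injective, up to a bounded error in the action. On the other hand, $U$ lowers every period which is not divisible by $p$, and it does so without lowering the index. It therefore pushes every class across the upper ray in at most a small multiple of $p$ steps. Hence all classes are short-lived in the action filtration. This is incompatible with the class created by the $p$-th iterate of $x$, whose life-span is proportional to $p$.

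Several of these ingredients are borrowed. Suspensions over a disc appear in \cite{hut16}. The Gysin operator is that of Bourgeois and Oancea \cite{bo17}, and it is used as a Lusternik--Schnirelmann operator in \cite{gg20}. The bound coming from displaceability is Usher's \cite{ush11,ush13}. The idea of playing such a bound against the $p$-th iterate of an orbit is due to Shelukhin \cite{she22}, and builds on \cite{sei15,shz21}. The new points are the complex between two rays and the nilpotence of $U$ on it.

Some questions are left open. We do not show that the limit measures can be chosen ergodic; neither is this known for every prescribed index in the setting of \cite{af08}. We also do not know whether $\Sigma(H)$ contains a whole neighborhood of $0$ under the assumption of (i).

\section{The asymptotic Maslov index of periodic orbits}
\label{s1}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n>0$ such that $\omega$ and $c_1(M)$ vanish on $\pi_2(M)$. Let $\T=\R/\Z$ and $H\in C^\infty(\T\times M)$, and define $X_H$ by $\omega(X_H,\cdot)=-d_xH$. By a {\em $k$-periodic orbit} we mean a contractible solution $\gamma:\R/k\Z\to M$, where $k$ is a positive integer, not necessarily the minimal period. Its action is
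\[
\A(\gamma)=\int_D\omega-\int_0^kH(t,\gamma(t))\,dt,
\]
where $D$ is a disc bounding $\gamma$. For fixed $k$ the actions form a compact set of measure zero. The Conley--Zehnder index $\mu_{CZ}$ is normalized so that a $C^2$-small non-degenerate minimum has index $n$. The Floer differential lowers both action and index. These are the conventions of \cite{gin10} for the pair $(-\omega,-H)$.

The {\em asymptotic Maslov index} of $\gamma$ is
\[
\hat\mu(\gamma)=\lim_{j\to\infty}\frac{\mu_{CZ}(\gamma^j)}{jk},
\]
where $\gamma^j$ is the $j$-th iterate. It does not change under iteration, and for fixed $k$ it is continuous in $(H,\gamma)$. If $\gamma$ is non-degenerate, then
\begin{equation}\label{bott}
|\mu_{CZ}(\gamma)-k\hat\mu(\gamma)|<n,
\end{equation}
see \cite{sz92}. We denote by $\Sigma(H)$ the closure of the set of the numbers $\hat\mu(\gamma)$. The iterated Hamiltonian $H^{\sharp k}(t,x)=kH(kt,x)$ satisfies $\Sigma(H^{\sharp k})=k\Sigma(H)$. The Hamiltonian $-H(-t,x)$ has the same orbits traversed backwards, with opposite actions and indices.

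An isolated $k$-periodic orbit $\gamma$ has a local Floer homology, which vanishes outside the degrees in $[k\hat\mu(\gamma)-n,k\hat\mu(\gamma)+n]$. We call $\gamma$ {\em homologically non-trivial} if it is isolated and its local Floer homology over $\Q$ is non-zero. It is then non-zero over every field. Non-degenerate orbits have this property. If $x$ is an isolated 1-periodic orbit, then $x^p$ is an isolated $p$-periodic orbit for every large prime $p$. For these facts see \cite{gg10}.

\section{Filtered complexes with a circle action}
\label{s2}

Fix an odd prime $p$. In Sections \ref{s2} to \ref{s4} all vector spaces are over $\F_p$.

A {\em filtered $\T$-complex} is a vector space $C$ with a finite basis, whose elements $g$ have a degree $|g|\in\Z$ and an action $\A(g)\in\R$, together with operators $\delta_0,\delta_1,\dots$. The operator $\delta_i$ has degree $2i-1$ and does not increase the action, and $\sum_{i+j=m}\delta_i\delta_j=0$ for every $m$. Let $C^\lambda$ be the span of the generators of action less than $\lambda$. We denote by $H_*(C^\lambda)$ the homology of $\delta_0$, and by $H^\T_*(C^\lambda)$ the homology of
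\[
\Bigl(C^\lambda\otimes\F_p[u^{-1}],\ \sum_i\delta_i\otimes u^i\Bigr),
\]
where $u$ has degree $-2$ and $u\cdot1=0$. Multiplication by $u$ induces an operator $U$, which fits into the Gysin sequence
\begin{equation}\label{gysin}
\dots\to H_d(C^\lambda)\to H^\T_d(C^\lambda)\xrightarrow{\ U\ }H^\T_{d-2}(C^\lambda)\to H_{d-1}(C^\lambda)\to\dots
\end{equation}
When we omit $\lambda$, we mean the whole family of these spaces, and statements about it are meant for every $\lambda$. Such a family $V$ is {\em killed by $\tau$} if all the maps $V^\lambda\to V^{\lambda+\tau}$ vanish. If $V'\to V\to V''$ is exact and $V'$, $V''$ are killed by $\tau'$, $\tau''$, then $V$ is killed by $\tau'+\tau''$.

\begin{lem}\label{alg}
Let $C$ be a filtered $\T$-complex.
\begin{enumerate}
\item If $U^m$ vanishes on $H^\T_d(C)$, and $H_e(C)$ is killed by $\tau$ for $e=d,d-2,\dots,d-2m+2$, then $H^\T_d(C)$ is killed by $m\tau$.
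\item If the operator induced by $\delta_1$ on $H_*(C)$ has kernel equal to its image, then $H_*(C)\to H^\T_*(C)$ is onto. In particular $U=0$, and $H^\T_d(C)=0$ when $d$ exceeds the degrees of all generators.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{gysin}), the kernel of $U$ on $H_e^\T(C)$ is killed by $\tau$ for the degrees $e$ in (i). The exact sequences $\ker U\to\ker U^j\to\ker U^{j-1}$ then give (i) by induction. For (ii), filter by the power of $u^{-1}$. The first page of the spectral sequence is $H_*(C^\lambda)\otimes\F_p[u^{-1}]$, with differential $\delta_1\otimes u$. By assumption, the second page is concentrated in the column of $u^0$.
\end{proof}

Our complexes come from $\T$-equivariant Floer homology, for which we refer to \cite{bo17} and \cite[Sections 5 and 6]{gh18}. The construction is the same on a closed aspherical manifold $W$, since no spheres can bubble off. Let $F$ be an autonomous Hamiltonian on $W$ whose contractible 1-periodic orbits form finitely many compact connected components, and let $J$ be a compatible almost complex structure. The complex $C(F)$ is generated by the orbits of a small non-degenerate perturbation of $F$. We give each generator the action of the nearby component. The operator $\delta_0$ is the Floer differential. The other $\delta_i$ count solutions of families of Floer equations, whose data can be taken as close to $(F,J)$ as we wish. By compactness, when the perturbation is small enough the following holds.
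\begin{description}
\item[Limit.] If $g'$ appears in $\delta_ig$, then the components near $g$ and $g'$ are joined by a finite, possibly constant, chain of Floer trajectories of $(F,J)$, of total energy $\A(g)-\A(g')$. The solutions counted by $\delta_i$ stay close to such chains.
\end{description}
In particular $C(F)$ is a filtered $\T$-complex, and the subquotient at a single action level is the direct sum of the local complexes of the components at that level. We also use the standard local computation from the same references.
\begin{description}
\item[Circles.] A transversally non-degenerate orbit which covers a simple orbit $\nu$ times contributes two generators $\check\gamma,\hat\gamma$, with $|\hat\gamma|=|\check\gamma|+1$. If the orbit is bad, which requires $\nu$ to be even, then $\delta_0\hat\gamma=\pm2\check\gamma$ in the local complex. Otherwise $\delta_0=0$ there, $\check\gamma$ and $\hat\gamma$ are the point class and the fundamental class of the underlying circle, and $\delta_1\check\gamma=\pm\nu\hat\gamma$.
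\end{description}
So the local equivariant homology of a simple orbit is concentrated in the degree $|\check\gamma|$, while for $\nu=p$ it is non-zero in every degree from $|\check\gamma|$ on.

\section{The suspension of a periodic Hamiltonian}
\label{s3}

Let $h>0$ and $N=20p$. Let $G\in C^\infty(\T\times M)$ satisfy $|G|\le3h/2$, and assume that its orbits of period at most $N$ are non-degenerate.

Let $\T^2$ be a large flat torus, with area form $\omega_0$. On a disc of area $9h$ in $\T^2$ we use polar coordinates $I\in[0,9h]$, $\theta\in\T$, so that $\omega_0=dI\wedge d\theta$. Choose a function $\chi(I)$ with values in $[0,1]$ which vanishes near $0$ and near $9h$, equals $1$ on $[4h,5h]$, and satisfies $|\chi'|\le1/(3h)$. On $W=M\times\T^2$ consider the form
\[
\Omega=\omega+\omega_0-d\bigl(\chi(I)G(\theta,x)\bigr)\wedge d\theta .
\]
It is the pull-back of $\omega+\omega_0$ by the diffeomorphism
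\begin{equation}\label{straight}
(x,I,\theta)\mapsto(x,I-\chi(I)G(\theta,x),\theta),
\end{equation}
extended by the identity. So $(W,\Omega)$ is a closed symplectically aspherical manifold.

The $\Omega$-orthogonal complement of the fibers of $W\to\T^2$ is spanned by $\partial_I$ and $\partial_\theta+\chi X_G$. On it, $\Omega$ is $1-\chi'G\ge1/2$ times the pull-back of $\omega_0$. We choose a compatible $J$ which preserves the fibers and their complements, and which makes the projection to $\T^2$ holomorphic.

Let $f(I)$ be a smooth function which vanishes on $[0,4h]$ and is constant for $I\ge5h$. In between, $f'$ increases from $0$ to $N+1/2$ with $f''>0$, keeps this value on an interval of length $h/2$, and decreases to $0$ with $f''<0$. We regard $f$ as a function on $\T^2$, and we call its pull-back $F$ to $W$ the {\em suspension} of $G$. A direct computation gives
\[
X_F=f'(I)\,(\partial_\theta+X_G),
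\]
which is the horizontal lift of the Hamiltonian vector field of $f$. Hence Floer trajectories of $(F,J)$ project to Floer trajectories of $f$, and their energy is at least half the energy of the projection.

The constant orbits of $F$ form two components. The other contractible 1-periodic orbits lie over the circles where $f'$ is an integer $k\in\{1,\dots,N\}$, and have the form
\[
t\mapsto\bigl(\gamma(\theta_0+kt),\,I,\,\theta_0+kt\bigr),
\]
where $\gamma$ is a $k$-periodic orbit of $G$. They form transversally non-degenerate circles. We say that the corresponding generators $g$ of $C(F)$ have {\em period} $k(g)=k$. The {\em base action} $a(g)$ of any generator is the action $If'(I)-f(I)$ of the projected orbit. For a non-constant orbit,
\begin{equation}\label{actdeg}
\A(g)=\A(\gamma)+a(g),\qquad\bigl|\,|g|-k(\hat\mu(\gamma)+2)\,\bigr|\le n+1 .
\end{equation}
The second relation holds because the base contributes $2k$ to the mean index.

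For each $k$ there are two circles in the base. On the one where $f''>0$ the base action is a number $a_k\ge4hk$. On the other one it is less than $5hk-Nh/2$, which is non-positive for $k\le2p$. Constant orbits have non-positive base action. So the generators of period $k\le2p$ with positive base action are exactly those over the first circle.

\begin{lem}\label{energy}
Assume that $g'$ appears in $\delta_ig$. Then:
\begin{enumerate}
\item $a(g')\le a(g)$ and $\A(g)-\A(g')\ge\frac12\bigl(a(g)-a(g')\bigr)$;
\item if $a(g')>0$, then $k(g')\le k(g)$ and $\A(g)-\A(g')\ge2h\bigl(k(g)-k(g')\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Project to $\T^2$ the chain given by the Limit property. The projected chain has energy $a(g)-a(g')$, which proves (i). If $a(g')>0$, all the orbits in the projected chain have positive action, so they are circles in the annulus $4h<I<5h$. The chain then has degree $k(g)-k(g')$ over every point of the disc $\{I<4h\}$, and it is holomorphic over this disc because $f$ vanishes there. Hence this degree is non-negative, and the projected energy is at least $4h$ times the degree.
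\end{proof}

It follows that the generators with positive base action span a quotient complex of $C(F)$, which is filtered by the period. For $k\le2p$ we denote by $C_k$ its subquotient of period $k$.

\begin{lem}\label{depth}
There is a linear map $S$ of degree $1$ on $C(F)$, which raises the action by at most $40h$, such that $\delta_0S+S\delta_0=\mathrm{id}$ in the degrees larger than $n+1$.
\end{lem}

\begin{proof}
We use Usher's bound \cite{ush11,ush13}: if a Hamiltonian on a closed symplectic manifold is supported in a set of displacement energy $E$, then its boundary depth is at most $4E$. This means that a Floer boundary of action $\lambda$ has a primitive of action at most $\lambda+4E$. The boundary depth is moreover continuous for the Hofer norm.

Up to a constant, $F$ is supported in the product of $M$ with the disc of area $9h$. The map (\ref{straight}) preserves this set, so its displacement energy is less than $10h$ when $\T^2$ is large. Choose a basis of $C(F)$, adapted to the filtration, in which $\delta_0$ maps each basis vector to zero or to another basis vector, and let $S$ invert the non-zero arrows. The unpaired vectors give a basis of the Floer homology of $W$, which vanishes above the degree $n+1$.
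\end{proof}

\begin{lem}\label{cartan}
If $k<2p$ and $k\ne p$, the operator induced by $\delta_1$ on $H_*(C_k)$ has kernel equal to its image.
\end{lem}

\begin{proof}
A chain of trajectories between two orbits over the same circle has a projection of zero energy. So all the solutions which matter for $C_k$ stay over a small neighborhood of that circle, where $\theta$ is defined. Counting the Floer trajectories $v$ for which $v(0,0)$ lies on a generic hypersurface $\{\theta=\mathrm{const}\}$, we obtain the cap product $\iota$ with $[d\theta]$. It is a chain map of degree $-1$ on $(C_k,\delta_0)$ and does not increase the action.

Consider the chain map $P=\delta_1\iota+\iota\delta_1$ on the local homology of one orbit, of multiplicity $\nu$. This homology vanishes if the orbit is bad, because $p$ is odd. Otherwise $\delta_1\check\gamma=\pm\nu\hat\gamma$, and $\iota\hat\gamma=\pm(k/\nu)\check\gamma$ because the underlying circle winds $k/\nu$ times in the $\theta$ direction. So $P$ multiplies each of the two generators by $\pm k$, which is invertible in $\F_p$. By induction on the action levels and the five lemma, $P$ is invertible on every $H_*(C_k^\lambda)$.

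On homology $\delta_1^2=0$, so $P$ commutes with $\delta_1$. If $\delta_1\alpha=0$, then $\beta=P^{-1}\alpha$ satisfies $\delta_1\beta=0$, and $\alpha=P\beta=\delta_1\iota\beta$.
\end{proof}

\section{The range of the asymptotic Maslov index}
\label{s4}

This section is devoted to the proof of our main result.

\begin{thm}\label{main}
Let $M$ be closed and symplectically aspherical, and let $x$ be a homologically non-trivial 1-periodic orbit of $H\in C^\infty(\T\times M)$ with $r_0:=\hat\mu(x)\ne0$. Assume that, for some $\delta>0$, the action of every 1-periodic orbit either equals $\A(x)$ or differs from it by at least $\delta$. Set
\[
h=\max|H|,\quad\varepsilon=\min\Bigl\{\frac14,\frac{\delta}{200h}\Bigr\},\quad\ell=\frac\varepsilon4\min\{1,|r_0|\},\quad B=n+130+40|r_0| .
\]
Then at least one of the intervals $[r_0-\ell,r_0]$ and $[r_0,r_0+\ell]$ has the following property: for every $r$ in it there are periodic orbits $\gamma_j$, of periods $k_j\to+\infty$, such that
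\[
|\hat\mu(\gamma_j)-r|\le\frac{B}{k_j}.
\]
In particular, this interval is contained in $\Sigma(H)$.
\end{thm}

The assumption on the action holds whenever $H$ has finitely many 1-periodic orbits. Nothing is required of the orbits of higher period. An irrational rotation of the plane, or of the two-sphere, shows that neither compactness nor asphericity can simply be dropped. The flow of a function of one coordinate on the two-torus has $\Sigma(H)=\{0\}$, so some assumption on the orbits is also necessary.

Reversing time if needed, we may assume that $r_0>0$. The value $r=r_0$ is approximated by the iterates of $x$. If the theorem fails, there are therefore numbers
\[
r_0-\ell\le r_1<r_0<r_2\le r_0+\ell
\]
and an integer $k_0$ such that every orbit $\gamma$ of period $k>k_0$ satisfies
\begin{equation}\label{gap}
|k\hat\mu(\gamma)-kr_i|>B,\qquad i=1,2 .
\end{equation}
Set $\rho_i=r_i+2$ and $w=r_2-r_1$. We have
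\begin{equation}\label{small}
r_1>0,\qquad w\le\varepsilon/2,\qquad w\le\varepsilon r_2/2 .
\end{equation}

Let $p$ be a prime which is large with respect to all these data. Let $G$ be a perturbation of $H$ whose orbits of period at most $20p$ are non-degenerate. We take $G$ so close to $H$ that $|G|\le3h/2$ and that (\ref{gap}) holds for the orbits of $G$ with $k_0<k<2p$. Further closeness conditions will be imposed at the end. Let $F$ be the suspension of $G$. By (\ref{actdeg}) and (\ref{gap}), every generator $g$ with $a(g)>0$ and $k_0<k(g)<2p$ satisfies
\begin{equation}\label{margin}
\bigl|\,|g|-\rho_ik(g)\,\bigr|>B-n-1>40\rho_2+2,\qquad i=1,2 .
\end{equation}

Let $Q$ be the span of the generators $g$ such that
\[
a(g)>0,\qquad k_0<k(g)<2p,\qquad\rho_1k(g)<|g|<\rho_2k(g).
\]
We denote by $Q_{\le k}$ and $Q_k$ the spans of those of period at most $k$ and exactly $k$.

\begin{lem}\label{band}
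$Q$ is a subquotient of the filtered $\T$-complex $C(F)$, and the $Q_{\le k}$ are subcomplexes of $Q$, with successive quotients $Q_k$. If $k\ne p$, then $U$ vanishes on $H^\T_*(Q_k)$, and $H^\T_d(Q_k)=0$ for $d\ge\rho_2k$.
\end{lem}

\begin{proof}
By Lemma \ref{energy}, the generators with $a(g)>0$ and $k_0<k(g)<2p$ span a subquotient of $C(F)$, in which the operators $\delta_j$ do not increase the period. They lower the degree by at most one. So by (\ref{margin}), for $i=1,2$ the generators with $|g|>\rho_ik(g)$ span a subcomplex of it. The complex $Q$ is the quotient of these two subcomplexes.

By (\ref{margin}) again, $(C_k,\delta_0)$ is the direct sum of three complexes, lying in the degrees below $\rho_1k$, between $\rho_1k$ and $\rho_2k$, and above $\rho_2k$. The operator $\delta_1$ preserves each of them, and the middle one is $Q_k$. The last claims now follow from Lemma \ref{cartan} and Lemma \ref{alg} (ii).
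\end{proof}

The next lemma says that the bound of Lemma \ref{depth} is inherited by $Q$.

\begin{lem}\label{torsion}
Assume that the generators of $Q$ of degree $e$ have periods in $[p/2,3p/2]$. Then $H_e(Q)$ is killed by $40h$.
\end{lem}

\begin{proof}
We may assume that $Q$ has a generator of degree $e$, so that $e>p>n+1$. Let $q$ be such a generator, and let $g$ be a generator of $C(F)$ which is not in $Q$. We claim that if one of them appears in the $\delta_0$-boundary of the other, then the action drops by at least $82h$.

If $a(g)\le0$, then by Lemma \ref{energy} (i) it is $g$ which appears in $\delta_0q$, and the drop is at least $a(q)/2\ge hp$. Let $a(g)>0$. If $|k(g)-k(q)|\le40$, then $k_0<k(g)<2p$. Since the two degrees differ by one, (\ref{margin}) applied to $q$ would show that $g$ is in $Q$. So $|k(g)-k(q)|\ge41$, and the claim follows from Lemma \ref{energy} (ii).

Let $\pi:C(F)\to Q$ be the projection along the other generators, so that the differential of $Q$ is $\pi\delta_0$. Let $z\in Q^\lambda$ be a cycle of $Q$ of degree $e$. By the claim, $\delta_0z$ has action less than $\lambda-82h$. By Lemma \ref{depth},
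\[
z=\pi\delta_0(\pi Sz)+\pi\delta_0(Sz-\pi Sz)+\pi S\delta_0z .
\]
The first term is a boundary in $Q^{\lambda+40h}$. The other two have action less than $\lambda-42h$, the second one by the claim. Thus $z$ is homologous in $Q^{\lambda+40h}$ to a cycle in $Q^{\lambda-42h}$. We repeat the argument with this cycle. After finitely many steps the remainder is zero.
\end{proof}

We can now estimate the equivariant homology at the exceptional period $p$.

\begin{lem}\label{tate}
Set $m=\lceil\varepsilon p\rceil$, and let $d$ be one of the four integers with $1<d-\rho_2p-2m\le5$. Then $H^\T_d(Q_p)$ is killed by $160hm$.
\end{lem}

\begin{proof}
Since $\rho_1>2$, $w\le1/8$, $\varepsilon\le1/4$ and $p$ is large, we have
\begin{equation}\label{range}
\frac{\rho_1p-2m}{\rho_2}\ge\frac p2,\qquad\frac{d+1}{\rho_1}\le\frac{3p}2 .
\end{equation}
So by Lemma \ref{torsion}, $H_e(Q)$ is killed by $40h$ for $\rho_1p-2m\le e\le d+1$.

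Let $Q''=Q/Q_{\le p}$. Lemma \ref{band} and the long exact sequences of the period filtration give two facts, which hold both for $R=Q_{\le p-1}$ and for $R=Q''$:
\begin{enumerate}
\item[(a)] $U$ maps $H^\T_*(R_{\le k})$ into the image of $H^\T_*(R_{\le k-1})$;
\item[(b)] $H^\T_e(R_{\le k})=0$ for $e\ge\rho_2k$.
\end{enumerate}
Moreover, an equivariant chain of degree $e$ involves only generators of degree at most $e$, hence of period less than $e/\rho_1$.

We first show that $H^\T_{d+1}(Q'')$ is killed by $40hm$. Each of its classes comes from $Q''_{\le k}$ for some $k<(d+1)/\rho_1$. By (a), its image under $U^m$ comes from $H^\T_{d+1-2m}(Q''_{\le k-m})$. By (\ref{range}) and (\ref{small}),
\[
(d+1-2m)-\rho_2(k-m)>r_2m-\frac{(d+1)w}{\rho_1}\ge r_2\varepsilon p-\frac{3pw}2>0 .
\]
By (b), $U^m$ vanishes on $H^\T_{d+1}(Q'')$. The degrees $e=d+1,d-1,\dots,d+3-2m$ are larger than $\rho_2p+1$, so in these degrees $H_e(Q'')=H_e(Q)$ is killed by $40h$. Lemma \ref{alg} (i) gives the claim.

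Next we show that $H^\T_d(Q)$ is killed by $120hm$. Let $m_1$ be the least integer such that $d_1:=d-2m_1\le\rho_1p$. Then $d_1>\rho_1p-2$ and, for $p$ large, $m_1\le m+wp/2+4\le2m$. Every class of $H^\T_{d_1}(Q)$ comes from $Q_{\le p-1}$. By (a), its image under $U^m$ comes from $H^\T_{d_1-2m}(Q_{\le p-1-m})$. This space vanishes by (b), because
\[
(d_1-2m)-\rho_2(p-1-m)>r_2m-wp>0 .
\]
So $U^{m_1+m}$ vanishes on $H^\T_d(Q)$, and Lemma \ref{alg} (i) applies with $m_1+m\le3m$.

The exact sequence
\[
H^\T_{d+1}(Q'')\to H^\T_d(Q_{\le p})\to H^\T_d(Q)
\]
shows that $H^\T_d(Q_{\le p})$ is killed by $160hm$. By (b), $H^\T_*(Q_{\le p-1})$ vanishes in the degrees $d$ and $d-1$, so $H^\T_d(Q_{\le p})\cong H^\T_d(Q_p)$.
\end{proof}

\begin{proof}[ of Theorem \ref{main}]
We show that the iterate $x^p$ contradicts Lemma \ref{tate}. Set $\lambda_0=a_p+p\,\A(x)$.

Since $p$ is large, $x^p$ is an isolated $p$-periodic orbit of $H$. As in the definition of local Floer homology, there is then a number $E>0$ such that, for $G$ close to $H$, any of our solutions which joins a generator near $x^p$ to a generator not near $x^p$ has energy larger than $E$. Fix $\sigma>0$ smaller than $E/2$ and $\delta$. We take $G$ so close to $H$ that the following conditions hold.
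\begin{enumerate}
\item The generators of $C_p$ near $x^p$ have action in $(\lambda_0-\sigma,\lambda_0+\sigma)$. They belong to $Q_p$, because $r_1<r_0<r_2$ and $p$ is large.
\item The action of every 1-periodic orbit of $G$ is at distance less than $\sigma/p$ from the action of some 1-periodic orbit of $H$.
\end{enumerate}

A $p$-periodic orbit of $G$ is either simple or the $p$-th iterate of a solution of period $1$. Such a solution is itself contractible. Indeed, the solutions of period $1$ of all Hamiltonians near $H$ lie in finitely many free homotopy classes, and for $p$ large none of these has order $p$. By (ii) and the choice of $\delta$, all the generators of $Q_p$ with action in one of the intervals
\[
[\lambda_0-p\delta+\sigma,\ \lambda_0-\sigma],\qquad[\lambda_0+\sigma,\ \lambda_0+p\delta-\sigma]
\]
come from simple orbits. Their local equivariant homology lies in degrees less than $\rho_2p$. Hence, for the four degrees $d$ of Lemma \ref{tate}, the space $H^\T_d(Q_p^\lambda)$ does not change as $\lambda$ runs through either interval.

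These intervals have length at least $(p-2)\delta$, and for $p$ large
\[
160hm\le\tfrac45\delta p+160h<(p-2)\delta .
\]
So Lemma \ref{tate} implies that $H^\T_d(Q_p^{\lambda_0\pm\sigma})=0$ for these four values of $d$. Therefore the quotient complex $Q_p^{\lambda_0+\sigma}/Q_p^{\lambda_0-\sigma}$ has zero equivariant homology in three consecutive degrees, all larger than $\rho_2p+1$.

By (i) and the choice of $\sigma$, the generators near $x^p$ span a direct summand of this quotient, namely the local complex of the circle over $x^p$. If $x$ is non-degenerate, so is $x^p$ for $p$ large, and by the Circles property this summand has non-zero equivariant homology in every degree larger than $\rho_2p$. In general, its equivariant homology is non-zero in at least one of any two consecutive degrees larger than $\rho_2p+1$, by Lemma \ref{local} in the Appendix. In both cases we have reached a contradiction.
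\end{proof}

\begin{rem}
Theorem \ref{main} also applies to a Hamiltonian on $T^*\T^n$ which, outside a compact set, is a function of the momenta alone and has no critical points. Cut off the fibers at a large radius, and extend this function to a Morse function on the rest of a large torus of momenta, not having $-\A(x)$ as a critical value. The new contractible orbits are rest points whose linearized flow is a shear. They have index $0$, so they play no role in the conclusion.
\end{rem}

\section{The Conley conjecture and invariant measures}

To apply Theorem \ref{main} we need homologically non-trivial orbits of non-zero index. They are supplied by the top degree of Floer homology, except in one case, which is covered by the following theorem of Ginzburg; see \cite[Section 4]{gin10} and \cite{gg09}. Its proof does not depend on the field of coefficients.

\begin{quote}
Let $x$ be an isolated 1-periodic orbit with $\hat\mu(x)=0$ and non-zero local Floer homology in degree $n$. Then for every large $j$ the Floer homology of $H^{\sharp j}$ in a suitable action interval is non-zero in degree $n+1$.
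\end{quote}

\begin{thm}\label{conley}
Let $M$ be closed and symplectically aspherical, and let $H\in C^\infty(\T\times M)$.
\begin{enumerate}
\item If $H$ has finitely many $k$-periodic orbits for every $k$, then for every $\eta>0$ the set $\Sigma(H)$ contains an interval of positive length in $(0,\eta)$ and one in $(-\eta,0)$.
\item If all the periodic orbits of $H$ are non-degenerate, then $\Sigma(H)$ is the closure of its interior.
\item If the 1-periodic orbits of $H$ are non-degenerate, then $\Sigma(H)$ contains an interval of positive length in $(0,+\infty)$ and one in $(-\infty,0)$.
\end{enumerate}
\end{thm}

\begin{proof}
By reversing time, it suffices to find the positive intervals.

(i) The rational Floer homology of $H^{\sharp k}$ is non-zero in degree $n$. So some $k$-periodic orbit $\gamma$ has non-zero local Floer homology in degree $n$, and $0\le k\hat\mu(\gamma)\le2n$. If $\hat\mu(\gamma)=0$, Ginzburg's theorem applied to $H^{\sharp k}$ gives an orbit $\gamma'$ of some period $k'\ge k$ with non-zero local Floer homology in degree $n+1$. This orbit satisfies $1\le k'\hat\mu(\gamma')\le2n+1$. In either case we have a homologically non-trivial orbit with index in $(0,(2n+1)/k]$. Apply Theorem \ref{main} to the corresponding iterate of $H$. Since $\ell\le r_0/16$, we obtain an interval of $\Sigma(H)$ inside $(0,(4n+2)/k)$, and $k$ is arbitrary.

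(ii) By Theorem \ref{main} applied to the iterates of $H$, every non-zero number $\hat\mu(\gamma)$ is an end-point of an interval contained in $\Sigma(H)$. By (i), $0$ is a limit of such intervals.

(iii) There is a 1-periodic orbit $x$ with $\mu_{CZ}(x)=n$. By (\ref{bott}), $\hat\mu(x)>0$, and Theorem \ref{main} applies.
\end{proof}

Assume now that $M$ carries a Lagrangian distribution, as the standard torus does. Then every invariant probability measure $\eta$ on $\T\times M$ has an asymptotic Maslov index $\hat\mu(\eta)$. It is continuous for the narrow topology, and on the measure carried by a periodic orbit it agrees with the index of Section \ref{s1}. See \cite{rue85,cgip03,af08}.

\begin{cor}
Assume that $M$ carries a Lagrangian distribution, and let $r$ be any number in one of the intervals given by Theorem \ref{main} or Theorem \ref{conley}. Then at least one of the following holds:
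\begin{enumerate}
\item some periodic orbit has asymptotic Maslov index $r$;
\item there are periodic orbits with diverging minimal periods whose indices tend to $r$, and whose measures converge narrowly to an invariant probability measure $\eta$ with $\hat\mu(\eta)=r$.
\end{enumerate}
\end{cor}

\begin{proof}
Take periodic orbits whose indices tend to $r$. Suppose that their minimal periods are bounded along a subsequence. Passing to a further subsequence, we may assume that the underlying simple orbits have the same period and the same free homotopy class, and that they converge. A contractible iterate of the limit has index $r$, so (i) holds. Otherwise the minimal periods diverge. Since $\T\times M$ is compact, a subsequence of the measures converges narrowly, and (ii) follows from the continuity of $\hat\mu$.
\end{proof}

\appendix
\section{Appendix: The local complex of a degenerate iterate}

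The following lemma is needed only when the orbit $x$ in Theorem \ref{main} is degenerate. It rests on the local form of the theorem of Shelukhin and Zhao \cite{shz21}:
\begin{quote}
If a 1-periodic orbit $x$ and its iterate $x^p$ are isolated, the equivariant pair-of-pants product identifies the $\Z/p$-Tate homology of the local Floer complex of $x^p$ with the tensor product of the local Floer homology of $x$ over $\F_p$ and the Tate homology of the trivial module $\F_p$.
\end{quote}
They state it for cohomology, which over a field is dual to homology. The passage from $\T$ to $\Z/p$ in the proof below is the one familiar from local contact homology, see \cite{hm15}.

\begin{lem}\label{local}
Let $x$ be a homologically non-trivial 1-periodic orbit of $H$ such that $x^p$ is isolated. Let $G$ be close to $H$, and let $L$ be the local complex spanned by the generators of $C_p$ near $x^p$. If $d-1$ exceeds the degrees of these generators, then $H^\T_d(L)$ and $H^\T_{d+1}(L)$ are not both zero.
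\end{lem}

\begin{proof}
In any given range of degrees, $H^\T_*(L)$ is the homology of a $\T$-invariant family of Floer equations parametrized by a sphere $S^{2j+1}$, with $j$ large. It does not depend on the auxiliary data. We choose almost complex structures of the kind used in Section \ref{s3}, in which only the part tangent to the fibers depends on $t$ and on $z\in S^{2j+1}$.

A solution for $F$ with both ends over the circle $\{I=I_p\}$, where $f'(I_p)=p$, has a projection of zero energy. So it has the form $(v(s,t),I_p,\theta_0+pt)$ for some $\theta_0\in\T$, where
\[
\partial_sv+J\bigl(\partial_tv-pX_G(\theta_0+pt,v)\bigr)=0 .
\]
This is the Floer equation of $G^{\sharp p}$ on $M$, with a shifted origin of time. Thus we have a family of Floer equations on $M$ parametrized by $(z,\theta_0)\in S^{2j+1}\times\T$, and $\T$ acts on the second factor with weight $p$. Every orbit of this action meets the slice $\{\theta_0=0\}$, whose stabilizer is $\Z/p$. The quotient is therefore a family of Floer equations for $G^{\sharp p}$ over the lens space $S^{2j+1}/(\Z/p)$. This is the family which defines the $\Z/p$-equivariant Floer homology of $G^{\sharp p}$.

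Splitting each circle of orbits into two generators amounts to choosing a Morse function on the critical fibers of the projection from the lens space to $\mathbb{CP}^j$. By the Morse--Bott correspondence of \cite{bo09}, the resulting complex computes the homology of the same family. So, up to a shift of the degree, $H^\T_*(L)$ is the $\Z/p$-equivariant local Floer homology of $x^p$.

In the degrees under consideration, equivariant homology coincides with Tate homology, which is 2-periodic. By the theorem quoted above, it is not zero.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{af08} A.~Abbondandolo and A.~Figalli, {\em Invariant measures of Hamiltonian systems with prescribed asymptotic Maslov index}, J. Fixed Point Theory Appl. 3 (2008), 95--120.

\bibitem{acps26} H.~Alizadeh, D.~Cristofaro-Gardiner, A.~Pirnapasov and E.~Shelukhin, {\em The topology of the mean action spectrum}, arXiv:2611.22145.

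\bibitem{bb13} F.~B\'eguin and Z.~R.~Boubaker, {\em Existence of orbits with non-zero torsion for certain types of surface diffeomorphisms}, J. Math. Soc. Japan 65 (2013).

\bibitem{bo09} F.~Bourgeois and A.~Oancea, {\em Symplectic homology, autonomous Hamiltonians, and Morse--Bott moduli spaces}, Duke Math. J. 146 (2009).

\bibitem{bo17} F.~Bourgeois and A.~Oancea, {\em $S^1$-equivariant symplectic homology and linearized contact homology}, Int. Math. Res. Not. (2017).

\bibitem{cgip03} G.~Contreras, J.-M.~Gambaudo, R.~Iturriaga and G.~P.~Paternain, {\em The asymptotic Maslov index and its applications}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem{eh87} I.~Ekeland and H.~Hofer, {\em Convex Hamiltonian energy surfaces and their periodic trajectories}, Comm. Math. Phys. 113 (1987).

\bibitem{fh03} J.~Franks and M.~Handel, {\em Periodic points of Hamiltonian surface diffeomorphisms}, Geom. Topol. 7 (2003).

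\bibitem{gin10} V.~L.~Ginzburg, {\em The Conley conjecture}, Ann. of Math. 172 (2010).

\bibitem{gg09} V.~L.~Ginzburg and B.~Z.~G\"urel, {\em Action and index spectra and periodic orbits in Hamiltonian dynamics}, Geom. Topol. 13 (2009).

\bibitem{gg10} V.~L.~Ginzburg and B.~Z.~G\"urel, {\em Local Floer homology and the action gap}, J. Symplectic Geom. 8 (2010).

\bibitem{gg20} V.~L.~Ginzburg and B.~Z.~G\"urel, {\em Lusternik--Schnirelmann theory and closed Reeb orbits}, Math. Z. 295 (2020).

\bibitem{gh18} J.~Gutt and M.~Hutchings, {\em Symplectic capacities from positive $S^1$-equivariant symplectic homology}, Algebr. Geom. Topol. 18 (2018).

\bibitem{hin09} N.~Hingston, {\em Subharmonic solutions of Hamiltonian equations on tori}, Ann. of Math. 170 (2009).

\bibitem{hm15} U.~Hryniewicz and L.~Macarini, {\em Local contact homology and applications}, J. Topol. Anal. 7 (2015).

\bibitem{hut16} M.~Hutchings, {\em Mean action and the Calabi invariant}, J. Mod. Dyn. 10 (2016).

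\bibitem{lec06} P.~Le Calvez, {\em Periodic orbits of Hamiltonian homeomorphisms of surfaces}, Duke Math. J. 133 (2006).

\bibitem{rue85} D.~Ruelle, {\em Rotation numbers for diffeomorphisms and flows}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 42 (1985).

\bibitem{sz92} D.~Salamon and E.~Zehnder, {\em Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992).

\bibitem{sei15} P.~Seidel, {\em The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. 25 (2015).

\bibitem{she22} E.~Shelukhin, {\em On the Hofer--Zehnder conjecture}, Ann. of Math. 195 (2022).

\bibitem{shz21} E.~Shelukhin and J.~Zhao, {\em The $\Z/(p)$-equivariant product-isomorphism in fixed point Floer cohomology}, J. Symplectic Geom. 19 (2021).

\bibitem{ush11} M.~Usher, {\em Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds}, Israel J. Math. 184 (2011).

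\bibitem{ush13} M.~Usher, {\em Hofer's metrics and boundary depth}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\end{thebibliography}

\end{document}
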